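\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dec}{\mathsf{Dec}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Erase and Guess: A Short Proof that RLDCs\\
with Small Soundness Error Are LDCs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally decodable code (LDC) lets a decoder find any message symbol from a
few symbols of a noisy codeword. In a relaxed LDC (RLDC), the decoder may
answer $\bot$ when there is noise. Cheng, Li, and Mao \cite{CLM26}, extending
a result for linear codes \cite{GKMM25}, proved that a nonadaptive $q$-query
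RLDC over $\Sigma$ with perfect completeness and soundness error
$s<|\Sigma|^{-q}$ is a $q$-query LDC.

We give a simpler proof of their theorem, by a black-box reduction. The new
decoder erases the positions requested in some dry runs of the relaxed
decoder. It then tries all values for the erased symbols in one further run,
and returns a random answer other than $\bot$. The analysis takes two short
paragraphs and uses no structural property of the code or of the decoder's
local rules. The error bound equals that of \cite{CLM26} for binary codes and
is smaller for larger alphabets. The proof also covers locally correctable
codes, and a variant extends the resulting block length lower bound to
adaptive decoders.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

An error-correcting code protects a message against corruption of part of its
encoding. When only one symbol of the message is wanted, one would like to
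avoid reading the whole received word. Locally decodable codes, defined by
Katz and Trevisan \cite{KT00}, make this possible. We keep to binary codes in
this introduction and write $\Delta$ for Hamming distance.

\begin{definition}[Binary LDCs]
We call $C:\{0,1\}^k\to\{0,1\}^n$ a $(q,\delta,s)$-\emph{LDC} if some
randomized algorithm, given $i\in[k]$ and $q$ queries to a word $y$, returns
$b_i$ with probability at least $1-s$ whenever $\Delta(y,C(b))\le\delta n$.
\end{definition}

For constant $q\ge3$, the shortest known LDCs have superpolynomial length
\cite{Yek08,Efr12}, while the known lower bounds are polynomial (see
\cite{JM25}). Ben-Sasson, Goldreich, Harsha, Sudan, and Vadhan \cite{BGH06}
found that much shorter codes exist if the decoder may give up.

\begin{definition}[Binary RLDCs]
We call $C$ a $(q,\delta,c,s)$-\emph{RLDC} if some randomized $q$-query
algorithm with outputs in $\{0,1,\bot\}$, given $i\in[k]$, returns $b_i$ with
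probability at least $c$ on $C(b)$, and returns $1-b_i$ with probability at
most $s$ on each $y$ with $\Delta(y,C(b))\le\delta n$.
\end{definition}

RLDCs of length $k^{1+O(1/q)}$ exist \cite{BGH06}. A line of lower bounds
\cite{GL21,DGL23,GGS25} has recently reached $k^{1+\Omega(1/q)}$ for all
binary RLDCs \cite{GGS26}. The two notions are known to differ
\cite{GMWZ25,GKMM25}, but in some regimes they coincide. Block et
al.~\cite{BBC23} showed this for two queries. Grigorescu, Kumar, Manohar, and
Mon \cite{GKMM25} showed it for linear codes with $c=1$ and
$s<2^{-\lfloor q/2\rfloor}$. Cheng, Li, and Mao \cite{CLM26} then treated
nonlinear codes with a nonadaptive decoder, $c=1$, and $s<2^{-q}$. This paper
gives a simpler proof of the last result. We know of no earlier proof other
than the one in \cite{CLM26}.

\subsection{Our results}

The theorem we reprove reads as follows for binary codes.

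\begin{theorem}[Binary case of {\cite[Theorem 3.1]{CLM26}}]\label{thm:binary}
If $C$ is a nonadaptive $(q,\delta,1,s)$-RLDC with $s<2^{-q}$, and
$0<r<\frac{\delta}{2q}(1-s2^q)$, then $C$ is a
$\bigl(q,\,r,\,\frac{s2^q}{2}+\frac{rq}{\delta}\bigr)$-LDC.
\end{theorem}

Over a general alphabet $\Sigma$, the error bound in \cite{CLM26} is
$(1-1/|\Sigma|)\,s|\Sigma|^q+rq/\delta$. Our Theorem~\ref{thm:main} has
$1/2$ in place of $1-1/|\Sigma|$, so it contains their theorem for every
alphabet. Its proof relies on no outside result.

Cheng, Li, and Mao also deduce a lower bound for nonadaptive RLDCs with $c=1$
and $s\le2^{-(q+1)}$. A variant of our decoder gives the same bound under
weaker assumptions.

\begin{corollary}\label{cor:lower}
Fix an odd $q\ge3$ and constants $\delta,c\in(0,1]$ and $0\le s<c2^{-q}$.
Every binary $(q,\delta,c,s)$-RLDC, adaptive or not, satisfies
$k\le O(n^{1-2/q}\log n)$.
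\end{corollary}

\subsection{Techniques overview}

\paragraph{Summary of techniques in \cite{CLM26}.}
That proof first puts the relaxed decoder into a canonical form, and splits
the coordinates into heavy and light ones by their query probabilities. A
query set is called smoothable for a codeword if its light part determines
the target symbol. Since the decoder does not know the codeword, light
patterns are separately classified as good or bad from the truth table, and
the two notions are shown to agree. A nonsmoothable set has a second codeword
as a witness, and completeness for that codeword shows that random heavy
symbols can fool the relaxed decoder. A three-way case analysis then gives the
error bound.

\paragraph{Erasing and guessing.}
We do not classify coordinates, query sets, or patterns. We run the relaxed
decoder $\lfloor\delta n/q\rfloor$ times without answering its queries, and
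erase every position it asks for. This erases at most $\delta n$ positions.
By symmetry, one more run is unlikely to be the only run that asks for a given
position. So its unerased queries probably miss all the errors.

For that last run we list the outputs under all guesses for its erased
symbols, and return a random entry other than $\bot$. Suppose the symbols we
read are correct. By completeness, the true guess puts a correct entry on the
list. By soundness, the number $W$ of wrong entries has mean at most $s2^q$.
We therefore err with probability at most $\E[W/(W+1)]\le\E[W]/2\le s2^q/2$.

\paragraph{Relation to earlier techniques.}
The individual devices have precedents. Ignoring frequently queried positions
and taking a union bound over the errors goes back to \cite{KT00}. Gur and
Lachish \cite{GL21} try all values for such positions, using completeness for
the true guess and soundness for the others. They do so inside a global
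decoder that reads a large sample of a valid codeword; see also
\cite{DGL23,GGS25}. Testing soundness on a randomly overwritten codeword is
from \cite{GKMM25}, and we use it in the uniform form of \cite{CLM26}.
Collecting likely queries from independent trial runs is familiar from
black-box separations in cryptography, for example \cite{CKP15}. Our
contribution is to combine these in a decoder that chooses at random from its
list of answers. Soundness then bounds the decoding error directly, with no
need for a canonical form, smoothability, or a second codeword.

\subsection{Outline of the Paper}

Section~\ref{sec:pre} gives the definitions over general alphabets.
Section~\ref{sec:main} contains the whole proof of the main theorem.
Section~\ref{sec:lower}, which that proof does not need, treats adaptive
decoders and proves Corollary~\ref{cor:lower}.

\section{Preliminaries}\label{sec:pre}

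\subsection{Basic notation}

Let $[n]=\{1,\dots,n\}$, and let $y|_Q$ be the restriction of a word $y$ to
$Q\subseteq[n]$. A code is a map $C:\Lambda^k\to\Sigma^n$, where $\Lambda$ and
$\Sigma$ are finite alphabets of size at least two. Throughout, $q$ is a
positive integer and $\delta\in(0,1]$.

\subsection{Local decoding, local correction, and their relaxations}

A \emph{$q$-query decoder} is a randomized algorithm that takes an index $i$
and reads at most $q$ positions of a word $y\in\Sigma^n$. Its output is
written $\Dec^y(i)$.

\begin{definition}[LDCs]
The code $C$ is a $(q,r,\varepsilon)$-\emph{LDC} if it has a $q$-query decoder
with outputs in $\Lambda$ such that $\Pr[\Dec^y(i)\ne b_i]\le\varepsilon$ for
all $i$, $b$, and $y$ with $\Delta(y,C(b))\le rn$.
\end{definition}

\begin{definition}[RLDCs]
The code $C$ is a $(q,\delta,c,s)$-\emph{RLDC} if it has a $q$-query decoder
with outputs in $\Lambda\cup\{\bot\}$ such that, for all $i$ and $b$:
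\begin{enumerate}
\item (Completeness) $\Pr[\Dec^{C(b)}(i)=b_i]\ge c$.
\item (Soundness) $\Pr[\Dec^y(i)\notin\{b_i,\bot\}]\le s$ whenever
$\Delta(y,C(b))\le\delta n$.
\end{enumerate}
\end{definition}

Locally correctable codes (LCCs) and their relaxed version (RLCCs) are defined
in the same way, with an index $u\in[n]$ and the target $C(b)_u\in\Sigma$ in
place of $b_i$.

A decoder is \emph{nonadaptive} if the positions it reads depend only on the
index and its coins. Fixing both gives a pair $(Q,f)$, where $|Q|\le q$ and
the output on $y$ is $f(y|_Q)$. We call this pair a \emph{run}. To draw a run
is to toss all the coins, which requires no access to $y$.

\section{From RLDCs to LDCs by Erasing and Guessing}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $C:\Lambda^k\to\Sigma^n$ be a nonadaptive $(q,\delta,1,s)$-RLDC. For every
$r>0$, the code $C$ is a $(q,r,\varepsilon)$-LDC with a nonadaptive decoder,
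where
\[
  \varepsilon=\frac{s|\Sigma|^q}{2}+\frac{rq}{\delta}.
\]
The same implication holds from RLCCs to LCCs.
\end{theorem}

Since $1/2\le1-1/|\Lambda|$, this implies Theorem~3.1 of \cite{CLM26} (the
case $\Lambda=\Sigma$) and its mixed-alphabet form, Corollary~3.2 there. The
restrictions on $s$ and $r$ in those statements only ensure that the decoder
beats a random guess.

\paragraph{The decoder.}
Let $\Dec$ be the relaxed decoder and let $m=\lfloor\delta n/q\rfloor$. On
index $i$ and word $y$, the new decoder $\Dec'$ takes two steps.
\begin{enumerate}
\item \textbf{Erase.} Draw independent runs $(Q_0,f_0),\dots,(Q_m,f_m)$ of
$\Dec$ for index $i$. Put $H=Q_1\cup\dots\cup Q_m$, and read $y$ on
$Q_0\setminus H$.
\item \textbf{Guess.} List the values $f_0(z)$, with repetitions, for all
$z\in\Sigma^{Q_0}$ that agree with the symbols read. Output a uniformly random
entry among those other than $\bot$, or a fixed symbol if there is none.
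\end{enumerate}
This decoder is nonadaptive and makes at most $q$ queries. Its two sources of
error are bounded by the following lemmas, proved below.

\begin{lemma}\label{lem:erase}
If $Q_0,\dots,Q_m$ are independent, identically distributed subsets of $[n]$,
then $Q_0\setminus(Q_1\cup\dots\cup Q_m)$ meets any fixed set of at most $rn$
positions with probability at most $rq/\delta$.
\end{lemma}

\begin{lemma}\label{lem:guess}
On the codeword $x=C(b)$, the decoder $\Dec'$ fails to output $b_i$ with
probability at most $s|\Sigma|^q/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x=C(b)$ and $\Delta(y,x)\le rn$. With the same coins, $\Dec'$ gives the
same output on $y$ and on $x$ unless it reads a position where they differ.
Adding the bounds of the two lemmas gives $\varepsilon$. For RLCCs, read
$C(b)_u$ for $b_i$ throughout.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:erase}: Errors are rarely read}

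\begin{proof}
Fix a position $j$. For $t=0,\dots,m$, consider the event that $Q_t$ is the
only one of the $m+1$ sets that contains $j$. These events are disjoint and
equally likely, so the one for $t=0$ has probability at most
$1/(m+1)<q/(\delta n)$. Sum this over the at most $rn$ given positions.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:guess}: Wrong entries are rare}

\begin{proof}
Let $W$ be the number of list entries outside $\{b_i,\bot\}$. The list
contains $f_0(x|_{Q_0})$, which equals $b_i$ with probability one by
completeness. Given the runs, $\Dec'$ therefore errs with probability at most
$W/(W+1)$. This is at most $W/2$, because $W$ is a nonnegative integer.

Form $\tilde x$ by overwriting $x$ on $H$ with independent uniform symbols.
Given the runs, $f_0(\tilde x|_{Q_0})$ is a uniformly random entry of the
list, which has at most $|\Sigma|^q$ entries. The word $\tilde x$ is
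independent of $(Q_0,f_0)$, and $\Delta(\tilde x,x)\le mq\le\delta n$. So
soundness, applied to each value of $\tilde x$, gives
\[
  \frac{\E[W]}{|\Sigma|^q}
  \;\le\;\Pr\bigl[f_0(\tilde x|_{Q_0})\notin\{b_i,\bot\}\bigr]
  \;\le\;s.
\]
The error probability is thus at most $\E[W]/2\le s|\Sigma|^q/2$.
\end{proof}

\begin{remark}
Completeness was used once, to put $b_i$ on the list. With completeness $c$,
that step fails with probability at most $1-c$, so the theorem holds with
$1-c$ added to $\varepsilon$. We recall that an earlier arXiv version of
\cite{CLM26} also addressed imperfect completeness for nonadaptive decoders,
and we claim no priority for this extension.
\end{remark}

\section{Lower Bounds for Adaptive RLDCs}\label{sec:lower}

For an adaptive decoder, different guesses lead to different queries, so
compiling the whole list may cost more than $q$ queries. We can instead check
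a single random path of its decision tree, in the spirit of the removal of
adaptivity for LDCs in \cite{KT00}. This leaves a smaller advantage over
random guessing, but enough for a lower bound.

\begin{theorem}\label{thm:adaptive}
Let $C:\{0,1\}^k\to\{0,1\}^n$ be a $(q,\delta,c,s)$-RLDC, possibly adaptive,
and put $\gamma=c2^{-q}-s$. For every $r>0$, the code $C$ is a
$\bigl(q,\,r,\,\frac{1-\gamma}{2}+\frac{rq}{\delta}\bigr)$-LDC with a
nonadaptive decoder.
\end{theorem}

\begin{proof}
Fix $i$. With its coins fixed, the relaxed decoder is a binary decision tree
of depth at most $q$, and we may assume that no path repeats a query. Each
leaf specifies a set $Q$ of at most $q$ positions, answers $a\in\{0,1\}^Q$,
and a label $\sigma\in\{0,1,\bot\}$. To draw a \emph{sample} $(Q,a,\sigma)$,
draw a tree and select each of its leaves with probability exactly $2^{-q}$.
With the remaining probability, take $Q=\emptyset$ and $\sigma=\bot$.

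The new decoder draws independent samples $(Q_t,a_t,\sigma_t)$ for
$t=0,\dots,m$, where $m=\lfloor\delta n/q\rfloor$. It puts
$H=Q_1\cup\dots\cup Q_m$ and reads $y$ on $Q_0\setminus H$. If
$\sigma_0\ne\bot$ and $a_0$ agrees with the symbols read, it outputs
$\sigma_0$. Otherwise it outputs a uniform bit.

Suppose first that the input is $x=C(b)$, and let $T$ be the tree of sample
$0$. Among the leaves of $T$ whose answers agree with $x$ outside $H$, let $R$
have label $b_i$ and let $W$ have label $1-b_i$. The success probability is
\[
  \tfrac12+\tfrac12\cdot2^{-q}\,\E[R-W].
\]
The leaf reached by $x$ agrees with $x$, so $\E[R]\ge c$ by completeness. Form
$\tilde x$ by overwriting $x$ on $H$ with independent uniform bits. Given $T$
and $H$, it reaches each of the $W$ wrong leaves with probability at least
$2^{-q}$. As $\tilde x$ is independent of $T$ and within distance $\delta n$
of $x$, soundness gives $2^{-q}\,\E[W]\le s$. The success probability on $x$
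is therefore at least $(1+\gamma)/2$. By Lemma~\ref{lem:erase}, corrupting at
most $rn$ positions lowers it by at most $rq/\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Here $\gamma$ is a positive constant. With $r=\gamma\delta/(4q)$,
Theorem~\ref{thm:adaptive} gives a $(q,r,\frac12-\frac{\gamma}{4})$-LDC.
Janzer and Manohar \cite[Theorem 1]{JM25} prove that, for odd $q\ge3$, every
binary $(q,r,\frac12-\eta)$-LDC satisfies
\[
  k\le O_q\bigl(n^{1-2/q}\,\eta^{-6-2/q}\,r^{-2-2/q}\log n\bigr).
\]
Apply this with $\eta=\gamma/4$.
\end{proof}

\end{document}
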